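\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dimension-free bounds for Riesz transforms of the kinetic Fokker--Planck operator via a commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

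\begin{document}
\maketitle

\begin{abstract}
We prove the dimension-free estimates
\[
\big\|\nabla_v(\lambda-L)^{-1/2}f\big\|_{L^p(\mu)}
+\big\|\nabla_v^2(\lambda-L)^{-1}f\big\|_{L^p(\mu)}
\le C_p\|f\|_{L^p(\mu)},\qquad 1<p<\infty,
\]
for the kinetic Fokker--Planck (Langevin) operator $L$ and its Gibbs measure $\mu$. The Hessian of the potential is bounded by $M$, the shift satisfies $\lambda\ge 1+\sqrt M$, and $C_p$ depends on $p$ alone. We deduce maximal hypoelliptic estimates and identify the domains of $L$ and of $(\lambda-L)^{1/2}$. This extends the theorems of Meyer and Bakry to a process that is not reversible and has no lower curvature bound. The proof combines a pointwise gradient bound, a nilpotent commutator identity and a bilinear imbedding. An example shows that the order $\sqrt M$ of the shift cannot be lowered.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

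The first dimension-free bounds for Riesz transforms are due to Stein \cite{St83} for Lebesgue measure and to Meyer \cite{Me84} for the Gaussian measure. Bakry \cite{Ba87} extended them to all measures $e^{-U}dx$ with $\nabla^2U$ bounded from below, that is, to the overdamped Langevin process; see \cite{CD13} for a proof by Bellman functions. These results use two features of the process: it is reversible, and its generator commutes with the gradient up to a curvature term. Maas and van Neerven \cite{MN09} removed reversibility for Ornstein--Uhlenbeck operators whose semigroup is analytic.

The kinetic, or underdamped, Langevin process has neither feature. The noise acts on the velocity only. The commutator of the generator with $\nabla_v$ contains $\nabla_x$, which the Dirichlet form does not control, so the curvature is $-\infty$.

We show here that the theorems of Meyer and Bakry nevertheless have a kinetic counterpart for all $1<p<\infty$. What replaces curvature is that the commutator, once rescaled, is a constant nilpotent matrix plus a term of lower order. Such a matrix passes through the functional calculus at the price of one derivative of the symbol.

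Global estimates for kinetic operators have been studied in two settings. In $L^2(\mu)$ they were developed by H\'erau--Nier \cite{HeN04}, Helffer--Nier \cite{HN05}, Villani \cite{Vi09} and Li \cite{Li12}, and by Farkas--Lunardi \cite{FL06} for linear drifts. For $p\ne2$, after the local theory of Rothschild--Stein \cite{RS76}, maximal estimates were obtained for linear drifts and Lebesgue measure by Fourier and singular integral methods; see \cite{Bo02,BCLP10,CZ18}. For the related problem of parabolic Riesz transforms see \cite{BEK26}. To our knowledge, for non-quadratic potentials and $p\neq2$ the maximal estimate in $L^p(\mu)$ was open even with a constant depending on the dimension.

Several ingredients of the proof are known. The gradient bound of Section~\ref{sec:gradient} is that of Guillin--Wang \cite{GW12}. Passing from pointwise domination to square functions is an idea of Stein \cite{St70}, used for gradients in \cite{CoD03}. The commutators of $\nabla_v$ and $\nabla_x$ with the generator are the basis of \cite{Vi09}. The new step is Lemma~\ref{lem:nilpotent}, which turns these facts into a bound for the Riesz transforms themselves. We do not track the growth of the constants in $p$.

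\subsection{The kinetic Fokker--Planck operator}

Let $U\in C^\infty(\R^n)$ be real. On $\Omega=\R^n_x\times\R^n_v$ consider the measure
\[
d\mu=e^{-U(x)-|v|^2/2}\,dx\,dv,
\]
which need not be finite, and the operators
\[
T=v\cdot\nabla_x-\nabla U\cdot\nabla_v,\qquad
N=-\Delta_v+v\cdot\nabla_v,\qquad
\cL=-\Delta_x+\nabla U\cdot\nabla_x .
\]
The kinetic Fokker--Planck operator is $L=T-N$. Except in Theorem~\ref{thm:unbounded}, we assume that
\begin{equation}\label{eq:hyp}
\sup_x\|\nabla^2U(x)\|_{\mathrm{op}}\le M,\qquad \lambda\ge1+\sqrt M .
\end{equation}
Then the Langevin equation
\[
dX_t=V_t\,dt,\qquad dV_t=-\big(\nabla U(X_t)+V_t\big)\,dt+\sqrt2\,dW_t
\]
has a global solution $Z_t=(X_t,V_t)$, and we set $P_tf(z)=\E_zf(Z_t)$. It is classical that $\mu$ is invariant and that $P_t^*=\Theta P_t\Theta$, where $\Theta f(x,v)=f(x,-v)$. Thus $P_t$ is a strongly continuous semigroup of positive contractions on $L^p(\mu)$, and we denote its generator by $L$ again. Likewise $T$, $-N$ and $-\cL$ denote the generators on $L^p(\mu)$ of the Hamiltonian flow, of the Ornstein--Uhlenbeck semigroup in $v$, and of the overdamped semigroup in $x$. Note that $T^*=-T=\Theta T\Theta$.

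Functions are complex valued and derivatives are weak derivatives. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, using the Euclidean norm on vectors and the Hilbert--Schmidt norm on matrices. Also $\langle f,g\rangle=\int f\cdot g\,d\mu$ and $q=p/(p-1)$. The sign $\lesssim$ hides a constant that depends only on $p$.

\subsection{The kinetic Riesz vectors}

Put $A=\lambda-L$. The Riesz vectors in velocity and in position are
\[
\vec R_v=\nabla_vA^{-1/2},\qquad \vec R_x=\nabla_xA^{-3/2}.
\]
The powers of $A$ are dictated by Kolmogorov's dilations $(t,x,v)\mapsto(r^2t,r^3x,rv)$. To treat both at once we write $\nabla_0=\nabla_v$, $\nabla_1=\nabla_x$ and, for $t>0$,
\[
\bD_tf=\big(t^{1/2}\nabla_vf,\ t^{3/2}\nabla_xf\big),\qquad J_t=(1+tA)^{-1}.
\]
Since $P_t$ is contractive, $\|J_t\|\le(1+t\lambda)^{-1}$ and $\|A^{-\sigma}\|\le\lambda^{-\sigma}$ for $\sigma>0$.

\subsection{Main theorem and the obstruction below \texorpdfstring{$\sqrt M$}{sqrt M}}

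\begin{theorem}[Dimension-free boundedness]\label{thm:main}
For every $1<p<\infty$ there is a constant $C_p$, depending only on $p$, such that the following holds for all $n\ge1$ and all $U$, $\lambda$ satisfying \eqref{eq:hyp}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f\in L^p(\mu)$,
\[
\|\vec R_vf\|_p+\|\vec R_xf\|_p\le C_p\|f\|_p .
\]
\item $D(L)=D(T)\cap D(N)$, and on this space
\[
\|\nabla_v^2f\|_p+\|Nf\|_p+\|Tf\|_p+\big\|(\lambda^2+\cL)^{1/3}f\big\|_p\le C_p\|(\lambda-L)f\|_p .
\]
\item $D(A^{1/2})$ consists of the $f\in D((\lambda-T)^{1/2})$ with $\nabla_vf\in L^p(\mu)$, and
\[
C_p^{-1}\|A^{1/2}f\|_p\le\|\nabla_vf\|_p+\big\|(\lambda-T)^{1/2}f\big\|_p\le C_p\|A^{1/2}f\|_p .
\]
\end{enumerate}
\end{theorem}

No convexity, confinement or spectral gap is assumed. The lower bound on $\lambda$ has the right order, already in one dimension. This is proved in Section~\ref{sec:sharpness}.

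\begin{theorem}[Sharpness of the shift]\label{thm:sharpness}
Let $n=1$ and $U(x)=\cos(ax)$, so that $\sqrt M=a$. For every $1<p<\infty$,
\[
\lim_{\varepsilon\to0^+}\ \liminf_{a\to\infty}\ \sup_{0\ne f\in C_c^\infty}
\frac{\|Nf\|_p}{\|(1+\varepsilon\sqrt M-L)f\|_p}=\infty .
\]
\end{theorem}

\begin{remark}[Friction]
The substitution $x\mapsto\gamma x$ turns $T-\gamma N$ into $\gamma$ times an operator of the above form, with $M/\gamma^2$ in place of $M$. Hence
\[
\gamma\|Nf\|_p+\|Tf\|_p\le C_p\|(\lambda-T+\gamma N)f\|_p
\]
for every friction $\gamma>0$ and every $\lambda\ge\gamma+\sqrt M$.
\end{remark}

Because Theorem~\ref{thm:main} is uniform in $U$, it can be localized. This reaches potentials with unbounded Hessian, with constants that now depend on $n$.

\begin{theorem}[Unbounded Hessians]\label{thm:unbounded}
Let $1<p<\infty$ and $n\ge1$. There is $\varepsilon=\varepsilon(n,p)>0$ such that, if
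\[
\|\nabla^2U\|_{\mathrm{op}}\le\varepsilon|\nabla U|^{4/3}+K
\]
for some $K$, then for all $f\in C_c^\infty(\Omega)$,
\[
\|Nf\|_p+\|Tf\|_p+\big\||\nabla U|^{2/3}f\big\|_p\le C(n,p,K)\big(\|Lf\|_p+\|f\|_p\big).
\]
\end{theorem}

The hypothesis includes the condition $|\nabla^2U|\le C(1+|\nabla U|)$ of \cite{Vi09}. For $p=2$ and exponents below $4/3$, the bound on $|\nabla U|^{2/3}f$ is due to Li \cite{Li12}. We do not decide whether $\varepsilon$ has to be small.

\section{Preliminary results}

\subsection{Differentiation along the flow}

Write $\nabla=(\nabla_x,\nabla_v)$. The Jacobian matrix of the drift is
\[
\sB(x)=\begin{pmatrix}0&I\\-\nabla^2U(x)&-I\end{pmatrix}.
\]

\begin{lemma}\label{lem:flow}
Let $f$ be a $C^1$ function with $f$ and $\nabla f$ bounded, and let $\xi\in C^1([0,t];\R^{2n})$. Then $P_tf$ is of the same class, and
\begin{equation}\label{eq:flow}
P_t(\nabla f)\cdot\xi(t)-\nabla P_tf\cdot\xi(0)
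=\E\int_0^t\nabla P_{t-u}f(Z_u)\cdot\big(\xi'(u)-\sB(X_u)\xi(u)\big)\,du .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_{u,t}$ be the derivative of $Z_t$ with respect to $Z_u$. The noise is additive, so $\partial_uY_{u,t}=-Y_{u,t}\sB(X_u)$ and $Y_{t,t}=I$. In particular $Y_{u,t}$ has a deterministic bound. We may therefore differentiate under the expectation, and the Markov property gives
\[
\nabla P_{t-u}f(Z_u)=\E\big[Y_{u,t}^{\mathsf T}\nabla f(Z_t)\,\big|\,\mathcal F_u\big].
\]
Now integrate $\partial_u(Y_{u,t}\xi)=Y_{u,t}(\xi'-\sB\xi)$ over $[0,t]$, pair with $\nabla f(Z_t)$ and take expectations.
\end{proof}

\subsection{Functional calculus and square functions}

Call an operator $B$ on $L^p(\mu)$ \emph{admissible} if it has a bounded inverse and $-B$ generates a strongly continuous semigroup of positive contractions. Examples are $A$, $\lambda\pm T$, $\lambda^2+\cL$ and multiplication by a function $w\ge1$, as well as $A^*$ on $L^q(\mu)$. Let $\Sigma=\{z\neq0:|\arg z|<3\pi/4\}$. By transference \cite{CW77,HP98}, every admissible $B$ satisfies
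\begin{equation}\label{eq:calculus}
\|\phi(B)\|_{L^p\to L^p}\lesssim\sup_\Sigma|\phi|\qquad\text{for bounded holomorphic $\phi$ on $\Sigma$.}
\end{equation}

Operators act on vector-valued functions componentwise. By the Khintchine--Kahane inequality, this increases the norm of an operator $L^p\to L^p(\ell^2)$ by at most a factor depending on $p$. We use this without comment.

Let $\cH$ be the class of holomorphic functions $\eta$ on $\Sigma$ with $|\eta(z)|\le C_\eta\min(|z|,|z|^{-1})$. The next two lemmas are standard; see \cite{CDMY96}.

\begin{lemma}[Square functions]\label{lem:square}
If $B$ is admissible, $\eta\in\cH$ and $t>0$, then for scalar or vector-valued $f$,
\[
\Big\|\Big(\sum_{j\in\Z}|\eta(2^jtB)f|^2\Big)^{1/2}\Big\|_p\lesssim C_\eta\|f\|_p .
\]
\end{lemma}

\begin{proof}
Finite sums $\sum_j\pm\eta(2^jtz)$ are bounded on $\Sigma$ by $4C_\eta$. Apply \eqref{eq:calculus} and average over the signs.
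\end{proof}

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $B$ be admissible and $\alpha,\beta\in(0,2]$. Suppose that $A^{-\alpha}$ maps $L^p$ into $D(B^\beta)$ and $\|B^\beta A^{-\alpha}\|\le K$. Then for $0<\vartheta<1$ the operator $A^{-\vartheta\alpha}$ maps $L^p$ into $D(B^{\vartheta\beta})$, and $\|B^{\vartheta\beta}A^{-\vartheta\alpha}\|\lesssim K^\vartheta$.
\end{lemma}

\begin{proof}
By \eqref{eq:calculus}, the norms of $A^{is}$ and $B^{is}$ are $\lesssim e^{3\pi|s|/4}$. For $f\in L^p$ and $g\in D((B^*)^3)$, apply the three lines theorem on $0\le\operatorname{Re}z\le1$ to $e^{z^2}\langle A^{-\alpha z}f,(B^*)^{\beta z}g\rangle$.
\end{proof}

\subsection{Ergodic averages}

Let $\omega(s)=(2\pi s)^{-1/2}e^{-s/2}$, a decreasing probability density on $(0,\infty)$, and set
\[
\cM_t=\int_0^\infty\omega(s)P_{st}\,ds .
\]
Each $\cM_t$ is a convex combination of the averages $\frac1\tau\int_0^\tau P_u\,du$. By the Hopf--Dunford--Schwartz theorem \cite[VIII.7]{DS58}, the maximal operators of $(\cM_t)$ and of $(\cM_t^*)$ are bounded on $L^\alpha(\mu)$ for $1<\alpha\le\infty$, with norms bounded in terms of $\alpha$ only.

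\begin{lemma}\label{lem:averages}
For $1<\alpha,\beta<\infty$, any times $t_j>0$ and any functions $g_j\ge0$,
\[
\Big\|\Big(\sum_j(\cM_{t_j}g_j)^\beta\Big)^{1/\beta}\Big\|_\alpha
\le C_{\alpha,\beta}\Big\|\Big(\sum_jg_j^\beta\Big)^{1/\beta}\Big\|_\alpha .
\]
\end{lemma}

\begin{proof}
Suppose first that $\alpha\ge\beta$. For $h\ge0$ in $L^{(\alpha/\beta)'}$, Jensen's inequality gives
\[
\Big\langle\sum_j(\cM_{t_j}g_j)^\beta,h\Big\rangle\le\Big\langle\sum_jg_j^\beta,\ \sup_j\cM_{t_j}^*h\Big\rangle,
\]
and the maximal theorem applies. The same argument works with $\cM$ and $\cM^*$ exchanged. The case $\alpha<\beta$ then follows by duality, since $\alpha'>\beta'$.
\end{proof}

\subsection{The inequalities of Meyer and Bakry}

We use the two reversible theorems, one in each variable, the other variable being a parameter. By Meyer's theorem \cite{Me84}, \cite[Section 1.5]{Nu06}, the domain $D(N)$ consists of the $f\in L^p$ with $\nabla_vf,\nabla_v^2f\in L^p$, and
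\begin{equation}\label{eq:meyer}
\|Nf\|_p\lesssim\|f\|_p+\|\nabla_v^2f\|_p,\qquad \|\nabla_vf\|_p\lesssim\|(1+N)^{1/2}f\|_p .
\end{equation}
Since $\nabla^2U\ge-\lambda^2$, Bakry's theorem \cite{Ba87,CD13} gives
\begin{equation}\label{eq:bakry}
\|\nabla_x(\lambda^2+\cL)^{-1/2}f\|_p\lesssim\|f\|_p .
\end{equation}
Both results hold for all $1<p<\infty$.

\section{Gradient bounds}\label{sec:gradient}

For the rest of the paper fix $1<p<\infty$ and put $r=\frac12(1+\min(p,2))$, so that $1<r<\min(p,2)$.

\begin{proposition}\label{prop:pointwise}
For $f\in L^p(\mu)$ and $t>0$, almost everywhere,
\[
|\bD_tP_tf|\lesssim(1+\lambda t)^2\,(P_t|f|^r)^{1/r}.
\]
\end{proposition}

\begin{proof}
By density we may assume that $f\in C_c^\infty$ is real. Given $a,b\in\R^n$, let
\[
\theta(u)=(1-u/t)^2\big((1+2u/t)\,a+u\,b\big).
\]
The path $\xi=(\theta,\theta')$ joins $(a,b)$ to $0$, and
\[
\xi'-\sB\xi=(0,h),\qquad h=\theta''+\theta'+\nabla^2U(X_u)\theta .
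\]
For $j=0,1,2$ we have $|\theta^{(j)}|\le Ct^{-j}(|a|+t|b|)$. By \eqref{eq:hyp}, it follows that
\[
|h|\le Ct^{-2}(1+\lambda t)^2(|a|+t|b|).
\]
Hence \eqref{eq:flow} and the Cauchy--Schwarz inequality give
\[
|\nabla P_tf\cdot(a,b)|\le Ct^{-3/2}(1+\lambda t)^2(|a|+t|b|)\;
\E\Big(\int_0^t|\nabla_vP_{t-u}f(Z_u)|^2du\Big)^{1/2}.
\]
By the Clark--Ocone formula \cite[Section 1.3]{Nu06},
\[
f(Z_t)=P_tf(Z_0)+\sqrt2\int_0^t\nabla_vP_{t-u}f(Z_u)\cdot dW_u .
\]
This martingale is scalar. The inequalities of Burkholder--Davis--Gundy and Doob therefore bound the last expectation by $C_r(P_t|f|^r)^{1/r}$, with $C_r$ independent of $n$. Take the supremum over unit vectors $b$ with $a=0$, and then over unit vectors $a$ with $b=0$.
\end{proof}

\begin{proposition}\label{prop:resolvent}
For any times $t_j>0$ and any $f_j\in L^p(\mu)$,
\[
\Big\|\Big(\sum_j|\bD_{t_j}J_{t_j}^2f_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
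\]
In particular $\|\bD_tJ_t^2\|\lesssim1$, and $\nabla$ is bounded from $D(A^2)$ to $L^p$.
\end{proposition}

\begin{proof}
We have $J_t^2=\int_0^\infty se^{-s}e^{-\lambda st}P_{st}\,ds$, and $e^{-\lambda u}(1+\lambda u)^2$ is bounded by an absolute constant. Proposition~\ref{prop:pointwise} and Jensen's inequality give
\[
|\bD_tJ_t^2f|\lesssim\int_0^\infty\big(s^{1/2}+s^{-1/2}\big)e^{-s}(P_{st}|f|^r)^{1/r}ds\lesssim(\cM_t|f|^r)^{1/r}.
\]
Apply Lemma~\ref{lem:averages} with $\alpha=p/r$, $\beta=2/r$ and $g_j=|f_j|^r$.
\end{proof}

For pairs of $\C^n$-valued functions define
\[
\sS(g_0,g_1)=(g_1,0),\qquad \sE_t(g_0,g_1)=\big(-tg_0,\ -t^2\nabla^2U\,g_0\big).
\]
The matrix $\sS$ is constant, so it commutes with $A$, and $\sS^2=0$. By \eqref{eq:hyp},
\begin{equation}\label{eq:E}
\|\sE_t\|\le t+t^2M\le t\lambda(1+t\lambda).
\end{equation}

\begin{proposition}\label{prop:commutator}
If $f\in D(A^3)$, then $\nabla f\in D(A)$ and
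\[
tA\,\bD_tf=\bD_t\,tAf+(\sS+\sE_t)\bD_tf .
\]
\end{proposition}

\begin{proof}
Constant paths $\xi$ in \eqref{eq:flow} give
\begin{equation}\label{eq:duhamel}
\nabla P_\tau f=P_\tau\nabla f+\int_0^\tau P_u\big(\sB^{\mathsf T}\nabla P_{\tau-u}f\big)\,du .
\end{equation}
This holds for $f=P_\varepsilon h$ with $h\in C_c^\infty$. By Proposition~\ref{prop:pointwise} it extends to all $h\in L^p$. Letting $\varepsilon\to0$ and using that $\nabla$ is bounded on $D(A^2)$, we obtain \eqref{eq:duhamel} for $f\in D(A^2)$.

If $f\in D(A^3)$, then $\tau\mapsto P_\tau f$ is $C^1$ with values in $D(A^2)$. Subtract $\nabla f$ in \eqref{eq:duhamel}, divide by $\tau$ and let $\tau\to0$. We find that $\nabla f\in D(L)$ and $\nabla Lf=L\nabla f+\sB^{\mathsf T}\nabla f$. In components,
\[
A\nabla_vf=\nabla_vAf+\nabla_xf-\nabla_vf,\qquad
A\nabla_xf=\nabla_xAf-\nabla^2U\,\nabla_vf .
\]
Multiply these identities by $t^{3/2}$ and $t^{5/2}$ respectively.
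\end{proof}

\section{Commutators and bilinear estimates}

Our goal in this section is the following estimate.

\begin{proposition}\label{prop:key}
Let $k\in\{0,1\}$, $s\in\{0,\frac12\}$ and $\sigma=s+k+\frac12$. Then $\nabla_kA^{-\sigma}$ maps $L^p(\mu)$ into $D(A^s)$, and
\[
\|A^s\nabla_kA^{-\sigma}f\|_p\lesssim\|f\|_p .
\]
\end{proposition}

\subsection{Weak representation of the Riesz transforms}

Define
\[
\psi(z)=\frac{z}{(1+z)^2},\qquad \eta(z)=\frac z{(1+z)^3},\qquad
\Phi(z)=\frac{\psi(z)^2\,\eta(z)}{(1+z)^2}=\frac{z^3}{(1+z)^9},
\]
and let $c_\sigma^{-1}=\int_0^\infty t^\sigma\Phi(t)\,dt/t$. Note that $\psi(tA)=J_t(1-J_t)$ and $\eta(tA)=J_t^2(1-J_t)$. For a $\C^n$-valued function $g$, let $\bg=(g,0)$ if $k=0$, and $\bg=(0,g)$ if $k=1$.

\begin{lemma}[Weak representation]\label{lem:weak}
Let $f\in D(A^2)$ and $g\in D(A^*)\subset L^q(\mu;\C^n)$. Put $h_t=J_t^2\eta(tA)f$. Then
\[
\big\langle\nabla_kA^{-\sigma}f,(A^*)^sg\big\rangle
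=c_\sigma\int_0^\infty\big\langle\bD_t\,\psi(tA)^2h_t,\ (tA^*)^s\bg\big\rangle\,\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Since $\|\Phi(tA)\|\le8(1+t\lambda)^{-6}$ and $0<\sigma\le2$, the integral in
\[
A^{-\sigma}f=c_\sigma\int_0^\infty t^\sigma\Phi(tA)f\,\frac{dt}t
\]
converges absolutely in $D(A^2)$. By Proposition~\ref{prop:resolvent} we may apply $\nabla_k$ under the integral. It remains to note that $t^\sigma=t^s\,t^{k+1/2}$ and $\Phi(tA)f=\psi(tA)^2h_t$.
\end{proof}

\subsection{The nilpotent commutator identity}

To sum over scales in Lemma~\ref{lem:weak}, we need a multiplier of class $\cH$ acting on $\bg$. We obtain it by moving $\psi(tA)^2$ across $\bD_t$. Because $\sS^2=0$, this costs only one derivative of $\psi^2$, and $(\psi^2)'$ still vanishes at the origin.

\begin{lemma}\label{lem:nilpotent}
Let $\bJ_t=J_t+J_t^2\sS$. For $h\in D(A^2)$,
\[
\bD_t\,\psi(tA)^2h=\big[\psi^2(tA)-(\psi^2)'(tA)\,\sS\big]\bD_th+\mathcal R_th,
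\]
where $\mathcal R_t$ is a linear combination, with absolute coefficients, of the operators $\bJ_t^{\,j}\,\sE_t\bD_tJ_t^{\,l}$ with $1\le j,l\le4$.
\end{lemma}

\begin{proof}
We drop the index $t$ from $J,\bJ,\bD,\sE$. Since $\sS^2=0$, we have $\bJ=(1+tA-\sS)^{-1}$. Proposition~\ref{prop:commutator}, applied to $Jh\in D(A^3)$, reads
\[
(1+tA-\sS)\bD Jh=\bD h+\sE\bD Jh .
\]
Thus $\bD J=\bJ\bD+\bJ\sE\bD J$ on $D(A^2)$, and by induction
\[
\bD J^m=\bJ^m\bD+\sum_{j=1}^m\bJ^j\sE\bD J^{m+1-j},\qquad m\ge1 .
\]
Moreover $\bJ^m=J^m+mJ^{m+1}\sS$. This equals $\phi(tA)-\phi'(tA)\sS$ for $\phi(z)=(1+z)^{-m}$. The lemma follows by linearity from $\psi(tA)^2=J^2-2J^3+J^4$.
\end{proof}

\subsection{Bilinear imbedding}

\begin{theorem}\label{thm:bilinear}
Let $\zeta\in\cH$. For $f\in L^p(\mu)$ and $\bg\in L^q(\mu;\C^{2n})$,
\[
\int_0^\infty\!\!\int_\Omega\big|\bD_tJ_t^2\eta(tA)f\big|\,\big|\zeta(tA^*)\bg\big|\,d\mu\,\frac{dt}t
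\lesssim C_\zeta\|f\|_p\|\bg\|_q .
\]
\end{theorem}

\begin{proof}
Write $t_j=2^j\tau$ with $1\le\tau\le2$ and $j\in\Z$. By the Cauchy--Schwarz and H\"older inequalities, the left side is at most
\[
\int_1^2\Big\|\Big(\sum_j\big|\bD_{t_j}J_{t_j}^2\eta(t_jA)f\big|^2\Big)^{1/2}\Big\|_p\,
\Big\|\Big(\sum_j\big|\zeta(t_jA^*)\bg\big|^2\Big)^{1/2}\Big\|_q\,\frac{d\tau}\tau .
\]
For the first factor use Proposition~\ref{prop:resolvent} and then Lemma~\ref{lem:square}. For the second use Lemma~\ref{lem:square} on $L^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Take $f$ and $g$ as in Lemma~\ref{lem:weak}, and insert Lemma~\ref{lem:nilpotent} with $h=h_t$. The main term is
\[
c_\sigma\int_0^\infty\big\langle\bD_tJ_t^2\eta(tA)f,\ \zeta_0(tA^*)\bg+\zeta_1(tA^*)\sS^{\mathsf T}\bg\big\rangle\,\frac{dt}t,
\]
where
\[
\zeta_0(z)=z^s\psi^2(z)=\frac{z^{2+s}}{(1+z)^4},\qquad
\zeta_1(z)=-z^s(\psi^2)'(z)=\frac{2z^{1+s}(z-1)}{(1+z)^5}.
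\]
Both functions belong to $\cH$. By Theorem~\ref{thm:bilinear}, the main term is $\lesssim\|f\|_p\|g\|_q$.

Each remainder term is the integral against $dt/t$ of the pairing of $\bg$ with
\[
(tA)^s\bJ_t^{\,j}\cdot\sE_t\cdot\bD_tJ_t^2\cdot J_t^{\,l}\eta(tA)f,\qquad 1\le j,l\le 4 .
\]
The first factor has norm $\lesssim1$, by \eqref{eq:calculus} and $\bJ_t=J_t(1+J_t\sS)$. The second is bounded in \eqref{eq:E}, and the third in Proposition~\ref{prop:resolvent}. Finally $\|J_t^{\,l}\eta(tA)\|\le2(1+t\lambda)^{-3}$. The remainder is therefore
\[
\lesssim\|f\|_p\|g\|_q\int_0^\infty\frac{t\lambda}{(1+t\lambda)^2}\,\frac{dt}t=\|f\|_p\|g\|_q .
\]

We have shown that $|\langle\nabla_kA^{-\sigma}f,(A^*)^sg\rangle|\lesssim\|f\|_p\|g\|_q$. Since $D(A^*)$ is a core for $(A^*)^s$, this proves the proposition for $f\in D(A^2)$. The general case follows by density, because $\nabla_k$ and $A^s$ are closed and $A^{-s}$ is bounded.
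\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (a) is Proposition~\ref{prop:key} with $s=0$.

We turn to (b). Let $f\in D(A)$. Proposition~\ref{prop:key} with $k=0$ and $s=\frac12$, together with (a) applied to $\nabla_vf$, gives
\begin{equation}\label{eq:second}
\|\nabla_v^2f\|_p\lesssim\|A^{1/2}\nabla_vf\|_p\lesssim\|Af\|_p .
\end{equation}
Since $\lambda\|f\|_p\le\|Af\|_p$, Meyer's theorem shows that $f\in D(N)$ and $\|Nf\|_p\lesssim\|Af\|_p$. For $\phi\in C_c^\infty$ we have $L^*\phi=-T\phi-N\phi$, and so
\[
\langle f,-T\phi\rangle=\langle Lf+Nf,\phi\rangle .
\]
The space $C_c^\infty$ is invariant under the Hamiltonian flow, hence a core for $T^*=-T$. It follows that $f\in D(T)$ and $Tf=Lf+Nf$. In particular
\begin{equation}\label{eq:transport}
\|Tf\|_p+\|(\lambda-T)f\|_p\lesssim\|Af\|_p .
\end{equation}

Conjugation by $\Theta$ gives the same statements for $A^*$ on $L^q$, with $-T$ in place of $T$. Suppose now that $f\in D(T)\cap D(N)$. Then $\langle f,A^*g\rangle=\langle(\lambda-T+N)f,g\rangle$ for every $g\in D(A^*)$, so $f\in D(A)$. This proves the equality of domains.

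For the regularity in $x$, put $B=\lambda^2+\cL$. Let $f,\nabla f\in L^p$ and $g\in D(B^*)$. By \eqref{eq:bakry} on $L^q$,
\[
|\langle f,B^*g\rangle|=\big|\lambda^2\langle f,g\rangle+\langle\nabla_xf,\nabla_xg\rangle\big|
\lesssim\big(\lambda\|f\|_p+\|\nabla_xf\|_p\big)\|(B^*)^{1/2}g\|_q .
\]
Hence $f\in D(B^{1/2})$ and $\|B^{1/2}f\|_p\lesssim\lambda\|f\|_p+\|\nabla_xf\|_p$. Together with (a) and $\lambda\|A^{-3/2}\|\le1$, this gives $\|B^{1/2}A^{-3/2}\|\lesssim1$. Lemma~\ref{lem:interpolation} with $\vartheta=\frac23$ yields $\|B^{1/3}A^{-1}\|\lesssim1$, which completes (b).

The upper bound in (c) follows from (a), \eqref{eq:transport} and Lemma~\ref{lem:interpolation} with $\vartheta=\frac12$. For the converse, let $f\in D((\lambda-T)^{1/2})$ with $\nabla_vf\in L^p$, and let $g\in D(A^*)$. Then $A^*g=(\lambda+T)g+Ng$, so
\begin{align*}
|\langle f,A^*g\rangle|
&=\big|\big\langle(\lambda-T)^{1/2}f,(\lambda+T)^{1/2}g\big\rangle+\langle\nabla_vf,\nabla_vg\rangle\big|\\
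&\lesssim\big(\|(\lambda-T)^{1/2}f\|_p+\|\nabla_vf\|_p\big)\,\|(A^*)^{1/2}g\|_q ,
\end{align*}
by the upper bound for $A^*$. As $(A^*)^{1/2}g$ runs through $D((A^*)^{1/2})$, we conclude that $f\in D(A^{1/2})$ and that the lower bound in (c) holds. \qed

\subsection{Proof of Theorem \ref{thm:unbounded}}

In this subsection $C$ may depend on $n$ and $p$. We write $G=1+|\nabla U|$.

\begin{lemma}\label{lem:weights}
If $\sup\|\nabla^2U\|_{\mathrm{op}}\le M$, then for $f\in C_c^\infty$,
\[
\|Nf\|_p+\|G^{2/3}f\|_p+\big\|G^{1/3}|v|f\big\|_p\le C\big(\|Lf\|_p+(1+\sqrt M)\|f\|_p\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda=1+\sqrt M$ and $w=(\lambda^2+|\nabla U|^2)^{1/2}$, so that $|\nabla w|\le M\le\lambda^2$ and $G\le2w$. For $F\in C_c^\infty$, integrate by parts in $x$ with the vector field $|F|^pw^{p-2}\nabla U$. This gives
\[
\int|wF|^pd\mu\le p\int|wF|^{p-1}|\nabla_xF|\,d\mu+(n+p+1)\lambda^2\int|F|^pw^{p-2}d\mu .
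\]
Using $\lambda\le w$ and H\"older's inequality, and then repeating the argument in the variable $v$, we obtain
\begin{equation}\label{eq:hardy}
\|wF\|_p\le C\big(\|\nabla_xF\|_p+\lambda\|F\|_p\big),\qquad
\big\||v|F\big\|_p\le C\big(\|\nabla_vF\|_p+\|F\|_p\big).
\end{equation}
By density, \eqref{eq:hardy} holds whenever $F,\nabla F\in L^p$. Theorem~\ref{thm:main}(a) then gives $\|wA^{-3/2}\|\le C$. By Lemma~\ref{lem:interpolation},
\[
\|w^{2/3}A^{-1}\|\le C,\qquad \|w^{1/3}A^{-1/2}\|\le C .
\]
The first bound controls $G^{2/3}f$. The second, together with \eqref{eq:second}, gives $\|w^{1/3}\nabla_vf\|_p\le C\|Af\|_p$. Applying the second inequality of \eqref{eq:hardy} to $F=w^{1/3}f$ therefore controls $G^{1/3}|v|f$. The bound on $Nf$ is Theorem~\ref{thm:main}(b).
\end{proof}

Now assume the hypothesis of Theorem~\ref{thm:unbounded} with $\varepsilon\le1/100$. Choose $\Lambda\ge1$ with $K\le\varepsilon\Lambda^{4/3}$, and set
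\[
m=\Lambda+|\nabla U|,\qquad \rho=\varepsilon^{-1/2}m^{-1/3}.
\]
Then $\|\nabla^2U\|_{\mathrm{op}}\le\varepsilon m^{4/3}$, so $\rho$ is Lipschitz with constant $\sqrt\varepsilon/3\le1/30$. By \cite[Theorem 1.4.10]{Ho90} there are balls $B_j=B(x_j,\rho_j)$, with $\rho_j=\rho(x_j)$ and overlap at most $C$, and a partition of unity $\chi_j\in C_c^\infty(B_j)$ with $\chi_j\ge0$ and $|\nabla\chi_j|\le C/\rho_j$. On $2B_j$ the function $m$ is comparable to $m_j=m(x_j)$.

Let $\ell_j$ be the affine Taylor polynomial of $U$ at $x_j$. Fix a smooth cutoff $\chi$ equal to $1$ on the unit ball and supported in its double, and put
\[
U_j=\ell_j+\chi\big((x-x_j)/\rho_j\big)(U-\ell_j).
\]
Then $U_j=U$ on $B_j$, and $\|\nabla^2U_j\|_{\mathrm{op}}\le C\varepsilon m_j^{4/3}$ on $\R^n$. Apply Lemma~\ref{lem:weights} to $U_j$ and $\chi_jf$, noting that
\[
N(\chi_jf)=\chi_jNf,\qquad L(\chi_jf)=\chi_jLf+(v\cdot\nabla\chi_j)f .
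\]
Summing the $p$-th powers over $j$ gives
\[
\|Nf\|_p+\|G^{2/3}f\|_p+\big\|G^{1/3}|v|f\big\|_p
\le C\Big(\|Lf\|_p+\|f\|_p+\sqrt\varepsilon\,\|m^{2/3}f\|_p+\sqrt\varepsilon\,\big\|m^{1/3}|v|f\big\|_p\Big).
\]
Here $C$ does not depend on $\varepsilon$ or $\Lambda$. Since $m\le\Lambda+G$, a choice of $\varepsilon=\varepsilon(n,p)$ small enough leaves
\[
\|Nf\|_p+\|G^{2/3}f\|_p\le C\Big(\|Lf\|_p+\Lambda^{2/3}\|f\|_p+\Lambda^{1/3}\big\||v|f\big\|_p\Big).
\]
The second inequalities in \eqref{eq:hardy} and \eqref{eq:meyer} involve only the variable $v$. With the moment inequality for $1+N$, they give
\[
\big\||v|f\big\|_p\le C\|(1+N)f\|_p^{1/2}\|f\|_p^{1/2}.
\]
So the last term is absorbed as well. Finally $Tf=Lf+Nf$, and Theorem~\ref{thm:unbounded} is proved. \qed

\section{Sharpness of the \texorpdfstring{$\sqrt M$}{sqrt M} shift}\label{sec:sharpness}

We now prove Theorem~\ref{thm:sharpness}. The example is a pendulum. Along its separatrix the velocity is almost zero for a long time, so the dissipation is weak there on average.

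In the variable $y=ax$ we have $L=aT_0-N$, and $\mu$ is a constant multiple of $e^{-E}dy\,dv$, where
\[
T_0=v\,\partial_y+\sin y\;\partial_v,\qquad E=\frac{v^2}2+\cos y,\qquad T_0E=0 .
\]
Below, norms are taken in $L^p(e^{-E}dy\,dv)$. This does not change any ratio.

\begin{lemma}\label{lem:separatrix}
For every $R>0$ there is $b\in C_c^\infty(\R^2)$ with $\|v^2b\|_p>R\,\|(v^2-T_0)b\|_p$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $T_0$. On the level $E=1$, its orbit through $(\pi,2)$ is
\[
y(t)=4\arctan e^t,\qquad v(t)=\frac2{\cosh t}.
\]
Fix a smooth cutoff $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $\ell\ge2$ put
\[
\beta(t)=e^{4\tanh t}\chi(t/\ell).
\]
Since $(4\tanh t)'=v(t)^2$, we have $v^2\beta-\beta'=-\ell^{-1}e^{4\tanh t}\chi'(t/\ell)$. Hence
\[
\|v^2\beta-\beta'\|_{L^p(\R)}\le C\ell^{-1/q},\qquad \|v^2\beta\|_{L^p(\R)}\ge c>0,
\]
with $C$ and $c$ independent of $\ell$. Choose $\ell$ so that $c>RC\ell^{-1/q}$.

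For small $\delta$, the map $(t,E)\mapsto\varphi_t\big(\pi,\sqrt{2E+2}\big)$ is a diffeomorphism from $(-\ell,\ell)\times(1-\delta,1+\delta)$ onto its image, because $v>0$ along these orbit segments. In these coordinates $T_0=\partial_t$ and $dy\,dv=dt\,dE$. Let
\[
b=\beta(t)\,\chi\big((E-1)/\delta\big).
\]
As $\delta\to0$, the ratio $\|v^2b\|_p/\|(v^2-T_0)b\|_p$ tends to $\|v^2\beta\|_{L^p(\R)}/\|v^2\beta-\beta'\|_{L^p(\R)}$, which exceeds $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharpness}]
Fix $R$, take $b$ from Lemma~\ref{lem:separatrix}, and let $f_a=e^{i\sqrt a\,E}\,b$. We have $\partial_vE=v$ and $T_0E=0$. Therefore, as $a\to\infty$,
\begin{align*}
Nf_a&=a\,e^{i\sqrt a\,E}\big(v^2b+O(a^{-1/2})\big),\\
(1+\varepsilon a-L)f_a&=a\,e^{i\sqrt a\,E}\big((\varepsilon+v^2-T_0)b+O(a^{-1/2})\big).
\end{align*}
The error terms are uniform and supported in the support of $b$. Consequently
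\[
\lim_{a\to\infty}\frac{\|Nf_a\|_p}{\|(1+\varepsilon a-L)f_a\|_p}=\frac{\|v^2b\|_p}{\|(\varepsilon+v^2-T_0)b\|_p}.
\]
The right side exceeds $R$ for all small $\varepsilon$. Since $R$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
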